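\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Lauchli}{L{\"{a}}uchli}
\newcommand{\re}{{\upharpoonright}}
\newcommand{\ra}{\rightarrow}
\newcommand{\om}{\omega}
\newcommand{\sse}{\subseteq}
\newcommand{\contains}{\supseteq}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\BPI}{\mathsf{BPI}}
\newcommand{\HL}{\mathrm{H}}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\val}{val}

\title[Prime ideals in Pincus's model]{The Boolean prime ideal theorem holds in Pincus's iterated Cohen model}
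\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N_\theta$ denote the model of $\ZF$ obtained by iterating Cohen's symmetric construction $\theta$ times, where each stage adds a set of generic enumerations of the objects added before it. In 1977 Pincus showed that $N_{\om_1}$ satisfies dependent choice but not the axiom of choice, and conjectured that it satisfies the Boolean prime ideal theorem. We prove that the prime ideal theorem holds in $N_\theta$ for every $\theta$. In fact, every Boolean algebra in $N_\theta$ has an ultrafilter with the same support as the algebra. The proof rests on a Halpern--\Lauchli\ theorem for iterated structures, which we obtain by carrying the consistent configurations of Cholak, Dobrinen, and Towsner \cite{CDT} from computability theory to symmetric extensions.
\end{abstract}

\maketitle

\section{Introduction}

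Suppose we add to a model $V$ of $\ZFC$ an infinite set $A_0$ of Cohen reals, without adding any enumeration of it. This is Cohen's basic model. Halpern and L\'evy \cite{HalpernLevy} proved that it satisfies the Boolean prime ideal theorem, $\BPI$, which says that every nontrivial Boolean algebra has an ultrafilter. The Halpern--\Lauchli\ Theorem \cite{HL} was discovered for this purpose. Dependent choice, $\DC$, fails in the model. To repair this, Pincus \cite{PincusDC} added a set $A_1$ of generic enumerations of $A_0$, again without enumerating the new set, and repeated the process transfinitely. We write $N_\theta$ for the model reached after $\theta$ stages. Pincus proved that $N_{\om_1}$ satisfies $\DC$, that each of its sets can be linearly ordered, and that it does not satisfy $\AC$. He conjectured that it also satisfies $\BPI$.

In this paper, we prove that conjecture. Pincus later obtained the consistency of $\BPI+\DC+\neg\AC$ by a different construction \cite{PincusPI}, which left the question about $N_{\om_1}$ unanswered. Ransom \cite{Ransom} lists it as a longstanding open problem, and relates it to Karagila's question \cite{Karagila} about the preservation of $\BPI$ in iterated symmetric extensions. We take the statement of the conjecture from Ransom's account. The details of the iteration can be arranged in several ways, so we work with a class of iterations that covers the natural choices.

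The closest earlier results concern a single stage. Repick\'y \cite{Repicky} simplified the proof of Halpern and L\'evy. Stefanovi\'c \cite{Stefanovic} extended their theorem from Cohen reals to generics for an arbitrary forcing in $V$. Ransom \cite{Ransom} reproved this by adapting Harrington's forcing proof of the Halpern--\Lauchli\ Theorem; he also announces further work, which we have not seen. For the full iteration, Holy and Schilhan \cite{HS1,HS2} gave modern proofs of Pincus's results on linear orders and dependent choice. Other recent work on $\BPI$ with $\DC$ concerns Vitali sets \cite{KZ,Zapletal}. When $\theta$ is a successor, naming one generic of the last stage reduces $N_\theta$ to a single extension of a model of choice. When $\theta$ is a limit there is no such parameter, and the symmetries of all the stages have to be respected at once.

Our main tool comes from \cite{CDT}, where Cholak, Dobrinen, and Towsner bound the computational complexity of the Ramsey theorem for Henson graphs. Harrington's argument first chooses an ultrafilter and then homogenizes its decisions with the Erd\H{o}s--Rado Theorem. In \cite{CDT}, both steps are replaced by \emph{consistent configurations}. These are families of promises, each saying that a tuple which meets a certain condition will get a certain color, such that any finitely many instances can be kept together. The work then lies in showing that one more promise can always be made. Configurations suit our problem because the Erd\H{o}s--Rado step has no direct analogue in the iteration; see Section 4.

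Section 2 presents the conditions and the models. In Section 3, we prove our main technical result, Theorem \ref{thm.general}, which is a Halpern--\Lauchli\ theorem for the iterated structure. The difficulty is that a condition at one stage mentions objects from earlier stages. The classical theorem then yields a promise for one choice of those objects, whereas we need it for all choices simultaneously. To get this, we regard the statement ``this finite grid can be completed in one color'' as a new coloring of the earlier objects. By induction, a consistent configuration decides all such statements uniformly, and it inherits the finite Halpern--\Lauchli\ Theorem. This yields the following.

\begin{theorem}\label{thm.main}
For every ordinal $\theta>0$, the model $N_\theta$ satisfies $\BPI$. Moreover, if a nontrivial Boolean algebra in $N_\theta$ has a name with support $e$, then it has an ultrafilter in $N_\theta$ which has a name with support $e$.
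\end{theorem}

It follows that Pincus's model $N_{\om_1}$ satisfies $\ZF+\DC+\BPI+\neg\AC$.

\section{Conditions and symmetric models for the iteration}

This section fixes notation and records the elementary properties of the iteration. We present it as a single forcing. For the general theory of symmetric extensions, see \cite[Chapter 5]{Jech}.

Fix an ordinal $\theta>0$. For $\alpha<\theta$, let $I_\alpha=\{\alpha\}\times\om$ be the set of \emph{indices of level $\alpha$}. Write $I_{<\alpha}=\bigcup_{\beta<\alpha}I_\beta$ and $I=I_{<\theta}$. Let $\Gamma$ be the group of permutations of $I$ which preserve levels and move only finitely many indices. By convention, members of $\Gamma$ also fix the two bits $0$ and $1$.

\begin{definition}\label{defn.stages}
For each $\alpha<\theta$, fix an infinite set $\Lambda_\alpha$ of \emph{positions}, and for each $n\in\Lambda_\alpha$ a set $D_{\alpha,n}$ of \emph{values}. We require that $D_{0,n}=\{0,1\}$, that for $\alpha>0$ each $D_{\alpha,n}$ is a nonempty union of levels $I_\beta$ with $\beta<\alpha$, and that the following holds:
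\begin{enumerate}
\item[$(*)$] For each $\beta<\alpha$, there are infinitely many $n\in\Lambda_\alpha$ such that $D_{\alpha,n}\contains I_\gamma$ for some $\gamma\ge\beta$.
\end{enumerate}
Let $Q_\alpha$ be the set of finite partial functions $s$ on $\Lambda_\alpha$ with $s(n)\in D_{\alpha,n}$ whenever $s(n)$ is defined. For any $\alpha>0$, we also allow $Q_\alpha$ to consist of just the injective such functions.
\end{definition}

The \emph{standard case}, described in the Introduction, has $\Lambda_\alpha=\om$ for all $\alpha$ and $D_{\alpha,n}=I_{<\alpha}$ for $\alpha>0$. The definition also permits bijective enumerations, successor stages which enumerate only the preceding level, and limit stages which add choice functions for the sequence of earlier levels. Theorem \ref{thm.main} holds for all of these.

A \emph{condition} is a function $p$ on $I$ such that $p(i)\in Q_\alpha$ for $i\in I_\alpha$, and $p(i)=\emptyset$ for all but finitely many $i$. Let $P$ be the set of conditions, with $q\le p$ iff $q(i)\contains p(i)$ for all $i$. The finite set $\supp(p)$ consists of the indices $i$ with $p(i)\ne\emptyset$, together with the indices that occur as values of some $p(i)$. An index outside $\supp(p)$ is \emph{fresh} for $p$. The condition $p\re\alpha$ agrees with $p$ on $I_{<\alpha}$ and is empty elsewhere, and $P_\alpha=\{p\re\alpha\mid p\in P\}$. The group $\Gamma$ acts on $P$ by
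$$
(\pi p)(\pi i)=\pi\circ p(i).
$$
Thus a permutation renames both the coordinates and the values of a condition.

Say that $p$ \emph{links} $i$ to $j$ if there are indices $i=j_0,j_1,\dots,j_m=j$ such that each $j_{l+1}$ is a value of $p(j_l)$. Say that $p$ \emph{separates} $i$ and $i'$ if $\pi i\ne\pi' i'$ for all $\pi,\pi'\in\Gamma$ such that $\pi p$ and $\pi'p$ are compatible. Both properties pass to stronger conditions.

\begin{lemma}\label{lem.link}
Let $\alpha<\theta$, $p\in P_{\alpha+1}$, and $i\in I_\alpha$.
\begin{enumerate}
\item If $j\in I_{<\alpha}$, then some $p'\le p$ in $P_{\alpha+1}$ links $i$ to $j$.
\item If $i'\in I_\alpha\setminus\{i\}$, then some $p'\le p$ in $P_{\alpha+1}$ separates $i$ and $i'$.
\item If $p$ links $i$ to $j$, the conditions $\pi p$ and $\pi'p$ are compatible, and $\pi i=\pi'i$, then $\pi j=\pi'j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\pi p$ and $\pi'p$ are compatible, that $\pi i=\pi'i'$, and that $p(i)$ and $p(i')$ are both defined at $n$. Reading the coordinate $\pi i$ at position $n$ gives
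\begin{equation}\label{eq.read}
\pi\bigl(p(i)(n)\bigr)=\pi'\bigl(p(i')(n)\bigr).
\end{equation}
Applying this along the links proves (3). We prove (1) and (2) by induction on $\alpha$. An extension of $p\re(\gamma+1)$ within $P_{\gamma+1}$ can always be combined with the higher coordinates of $p$.

For (1), let $j$ have level $\beta$. We may assume that $j$ is not already a value of $p(i)$. By $(*)$, there are a position $n$ at which $p(i)$ is undefined and a $\gamma\ge\beta$ with $I_\gamma\sse D_{\alpha,n}$. If $\gamma=\beta$, give $p(i)$ the value $j$ at $n$. Otherwise, give it a fresh value $u\in I_\gamma$ at $n$, and link $u$ to $j$ by the induction hypothesis.

For (2), take a position $n$ at which neither $p(i)$ nor $p(i')$ is defined. If $\alpha=0$, give them the values $0$ and $1$ there. If $\alpha>0$, give them distinct fresh values $u,u'$ of a common level, and separate $u$ and $u'$ by the induction hypothesis. In both cases, (\ref{eq.read}) shows that the resulting condition separates $i$ and $i'$.
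\end{proof}

\begin{definition}\label{defn.rich}
A \emph{system} is a family $c=(c_i)_{i\in I}$ such that, for $i\in I_\alpha$, $c_i$ is a function on $\Lambda_\alpha$ all of whose finite restrictions lie in $Q_\alpha$. We write $c\models p$ if $c_i\contains p(i)$ for all $i$. The system is \emph{rich} if for every $\alpha<\theta$ and $s\in Q_\alpha$, there are infinitely many $i\in I_\alpha$ with $c_i\contains s$.
\end{definition}

\begin{lemma}\label{lem.realize}
Let $c$ be rich, $q\in P$, $\alpha\le\theta$, and $\pi\in\Gamma$. If $c\models\pi(q\re\alpha)$, then $c\models\pi'q$ for some $\pi'\in\Gamma$ which agrees with $\pi$ on $I_{<\alpha}$.
\end{lemma}

\begin{proof}
Let $\pi'$ agree with $\pi$ on $I_{<\alpha}$, and go through the remaining members of $\supp(q)$ in order of level. When we reach $i$, the function $\pi'\circ q(i)$ is already determined. By richness, we can let $\pi'i$ be an unused index $j$ of the same level with $c_j\contains\pi'\circ q(i)$. Finally, extend $\pi'$ to a member of $\Gamma$.
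\end{proof}

We now define the models. When $\Gamma$ acts on a set, a finite $e\sse I$ is a \emph{support} of an element $x$ if every $\pi\in\Gamma$ which fixes $e$ pointwise fixes $x$. We call $x$ \emph{invariant} if it is fixed by all of $\Gamma$. A $P$-name is \emph{hereditarily symmetric} if it has a support and all names appearing in it are hereditarily symmetric.

Let $G\sse P$ be generic over $V\models\ZFC$. Then $N_\theta$ is the class of interpretations $\dot x^G$ of hereditarily symmetric names. It is a transitive model of $\ZF$. By genericity, the functions $c_i=\bigcup_{p\in G}p(i)$ form a rich system $c$, and $c\models p$ iff $p\in G$. Define
$$
g_i=c_i \quad\text{for } i\in I_0,\qquad g_i(n)=g_{c_i(n)}\quad\text{for } i\in I_\alpha,\ \alpha>0,\ n\in\Lambda_\alpha .
$$
Let $A_\alpha=\{g_i\mid i\in I_\alpha\}$ and $\bA=(A_\alpha)_{\alpha<\theta}$. The canonical names satisfy $\pi\dot g_i=\dot g_{\pi i}$, so $\bA\in N_\theta$.

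The map $i\mapsto g_i$ is injective. Indeed, by Lemma \ref{lem.link}(1) and genericity, $g_j$ is in the transitive closure of $g_i$ whenever $j$ has lower level than $i$. Within a level, genericity makes the functions $c_i$ distinct, and injectivity follows by induction.

The next lemma is standard. It shows that the model depends only on $\bA$, and not on how the iteration is presented.

\begin{lemma}\label{lem.least}
$N_\theta$ is the least transitive model of $\ZF$ containing $V\cup\{\bA\}$.
\end{lemma}

\begin{proof}
An \emph{assignment} is an injective map $\sigma$, defined on a finite set of indices, which sends indices of level $\alpha$ into $A_\alpha$. The assignments are exactly the finite restrictions of the maps $i\mapsto g_{\pi i}$ for $\pi\in\Gamma$. An assignment $\sigma$ defined on $\supp(p)$ \emph{satisfies} $p$ if $\sigma(i)(n)=\sigma(p(i)(n))$ whenever $p(i)(n)$ is defined, where $\sigma$ is taken to fix the bits. If $\sigma$ comes from $\pi$, this says that $\pi p\in G$.

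Fix in $V$ a set of hereditarily symmetric names which is closed under passing to the names appearing in its members, and choose a support $e(\dot x)$ for each member $\dot x$. For an assignment $\sigma$ on $e(\dot x)$, let $\val(\dot x,\sigma)$ be the set of all $\val(\dot y,\tau\re e(\dot y))$, where $(p,\dot y)\in\dot x$ and $\tau\contains\sigma$ is an assignment on $e(\dot x)\cup e(\dot y)\cup\supp(p)$ which satisfies $p$. Permutations that agree on $e(\dot x)$ have the same effect on $\dot x$. Hence, by induction on names, $\val(\dot x,\sigma)=(\pi\dot x)^G$ whenever $\sigma$ comes from $\pi$. This recursion can be carried out in any transitive model of $\ZF$ containing $V\cup\{\bA\}$.
\end{proof}

\section{Prime ideals in $N_\theta$}

In this section, we prove a partition theorem for rich systems and deduce Theorem \ref{thm.main} from it. The partition theorem is a theorem of $\ZFC$ and makes no reference to generic filters.

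By a \emph{$\Gamma$-set} we mean a set with an action of $\Gamma$ in which every element has a support. Finite tuples of indices are the basic example. The next definition adapts the configurations of \cite{CDT}. All of our promises are made for every renaming of the indices, like the coordinates marked $\infty$ there.

\begin{definition}\label{defn.configuration}
Let $X$ be a $\Gamma$-set. A \emph{promise} is a triple $(p,x,\epsilon)\in P\times X\times 2$, and its \emph{translates} are the triples $(\pi p,\pi x,\epsilon)$ for $\pi\in\Gamma$. A \emph{configuration} is a set $\cC$ of promises. An \emph{instantiation} of $\cC$ is a pair $(q,\Phi)$, where $q\in P$ and $\Phi$ is a finite set of translates of members of $\cC$, such that $q\le p$ for each $(p,x,\epsilon)\in\Phi$.

Let $c$ be a rich system and $\chi:X\ra 2$. A permutation $\pi\in\Gamma$ \emph{realizes} $(q,\Phi)$ if
\begin{enumerate}
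\item $c\models\pi q$, and
\item $\chi(\pi x)=\epsilon$ for each $(p,x,\epsilon)\in\Phi$.
\end{enumerate}
The configuration $\cC$ is \emph{consistent for $(c,\chi)$} if each of its instantiations is realized. A promise is consistent if its singleton is.
\end{definition}

\begin{theorem}\label{thm.general}
Let $c$ be a rich system, $X$ a $\Gamma$-set, and $\chi:X\ra 2$. For every $x\in X$ and $p\in P$, there are $p'\le p$ and $\epsilon<2$ such that $(p',x,\epsilon)$ is consistent for $(c,\chi)$.
\end{theorem}

In words, every finite pattern has a copy inside $c$ in which all the instances of $p'$ give the same color, however these instances overlap.

For $\alpha\le\theta$, let $\HL(\alpha)$ be the following statement:
\begin{quote}
For all $c$, $X$, $\chi$ as above, if $x\in X$ has a support contained in $I_{<\alpha}$ and $p\in P_\alpha$, then there are $p'\le p$ in $P_\alpha$ and $\epsilon<2$ such that $(p',x,\epsilon)$ is consistent for $(c,\chi)$.
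\end{quote}
Theorem \ref{thm.general} is $\HL(\theta)$, and we prove $\HL(\alpha)$ by induction. We first dispose of the easy cases.

\begin{lemma}\label{lem.easy}
$\HL(0)$ holds. If $\alpha\le\theta$ is a limit ordinal and $\HL(\beta)$ holds for all $\beta<\alpha$, then $\HL(\alpha)$ holds.
\end{lemma}

\begin{proof}
If $x$ is invariant, then $(p,x,\chi(x))$ is consistent, by Lemma \ref{lem.realize} with $\alpha=0$. The limit case holds because supports and conditions are finite.
\end{proof}

\subsection{Proof of Theorem \ref{thm.general}}

It remains to pass from $\HL(\alpha)$ to $\HL(\alpha+1)$. We begin by showing that the ability to make one promise is enough to extend any consistent configuration.

\begin{lemma}\label{lem.extend}
Suppose that $\cC$ is consistent for $(c,\chi)$. There is a coloring $\chi':X\ra2$ such that adding to $\cC$ any one promise which is consistent for $(c,\chi')$ gives a configuration consistent for $(c,\chi)$.
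\end{lemma}

\begin{proof}
For each instantiation $(q,\Phi)$ of $\cC$ with $c\models q$, let $K(q,\Phi)$ be the closure in $2^X$ of the set of colorings $x\mapsto\chi(\pi x)$, where $\pi$ realizes $(q,\Phi)$. This set is nonempty. Given two such instantiations, the coordinatewise union of their conditions and the union of their sets of promises form a third, and any realization of the third realizes the first two. By compactness, some $\chi'$ lies in all the sets $K(q,\Phi)$. It has two properties.
\begin{enumerate}
\item[(a)] If $(p,x,\epsilon)$ is a translate of a member of $\cC$ and $c\models p$, then $\chi'(x)=\epsilon$.
\item[(b)] If $c\models q$ and $X_0\sse X$ is finite, then there is a $\sigma\in\Gamma$ such that $c\models\sigma q$ and $\chi(\sigma x)=\chi'(x)$ for all $x\in X_0$.
\end{enumerate}
These come from $K(p,\{(p,x,\epsilon)\})$ and $K(q,\emptyset)$, respectively.

Now add to $\cC$ a promise which is consistent for $(c,\chi')$, and let $(q,\Phi)$ be an instantiation of the enlarged configuration. Choose $\pi$ so that $c\models\pi q$ and $\chi'(\pi x)=\epsilon$ for each $(p,x,\epsilon)\in\Phi$ which is a translate of the new promise. By (a), the same equation holds for the other members of $\Phi$. Apply (b) to $\pi q$ and the finitely many elements $\pi x$ to obtain $\sigma$. Then $\sigma\pi$ realizes $(q,\Phi)$ for $(c,\chi)$.
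\end{proof}

\begin{lemma}\label{lem.complete}
Assume $\HL(\alpha)$. Let $c$ be rich, let $Y$ be a $\Gamma$-set in which every element has a support contained in $I_{<\alpha}$, and let $\psi:Y\ra2$. Then there is a configuration $\cD$ such that:
\begin{enumerate}
\item $\cD$ is consistent for $(c,\psi)$ and closed under translation;
\item for all $y\in Y$ and $r\in P_\alpha$, there are $r'\le r$ in $P_\alpha$ and $\eta<2$ with $(r',y,\eta)\in\cD$.
\end{enumerate}
\end{lemma}

\begin{proof}
The empty configuration is consistent by Lemma \ref{lem.realize}, and each instantiation involves only finitely many promises. So Zorn's Lemma gives a maximal consistent configuration $\cD$. Adding translates creates no new instantiations, which gives (1). For (2), let $\psi'$ be the coloring provided by Lemma \ref{lem.extend}, and apply $\HL(\alpha)$ to $(c,\psi')$, $y$, and $r$. The resulting promise lies in $\cD$ by maximality.
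\end{proof}

The only Ramsey-theoretic result that we quote is the classical Halpern--\Lauchli\ Theorem \cite{HL}, in the form \cite[Theorem 3.2]{Todorcevic}. Let $T_1,\dots,T_d$ be rooted, finitely branching trees of height $\om$ without terminal nodes, and let $T_a(n)$ denote the $n$-th level of $T_a$. The theorem says that every $2$-coloring of $\bigcup_n\prod_aT_a(n)$ is constant on the level product of some infinite strong subtrees with a common set of levels. We need the following finite consequence.

\begin{lemma}\label{lem.finiteHL}
For such trees, there is an $m\ge1$ with the following property. For every $2$-coloring of $\prod_aT_a(m)$, there are $n<m$, a tuple $\vec u\in\prod_aT_a(n)$, and sets $L_a\sse T_a(m)$ such that $\prod_aL_a$ is monochromatic and, for each $a$, every immediate successor of $u_a$ lies at or below a member of $L_a$.
\end{lemma}

\begin{proof}
Otherwise, choose a counterexample for each $m\ge 1$, color the tuple of roots arbitrarily, and apply the Halpern--\Lauchli\ Theorem to the combined coloring. Let $\vec u$ be the tuple of roots of the resulting strong subtrees, and let $L_a\sse T_a(m)$ be their next levels. These contradict the choice of the coloring at level $m$.
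\end{proof}

Now assume $\HL(\alpha)$, where $\alpha<\theta$. Fix $c$, $X$, and $\chi$, an element $x\in X$ with a support contained in $I_{<\alpha+1}$, and a condition $p\in P_{\alpha+1}$. Choose distinct indices $i_1,\dots,i_d\in I_\alpha$, with $d\ge1$, and a finite $e\sse I_{<\alpha}$, such that $e\cup\{i_1,\dots,i_d\}$ is a support of $x$ and contains $\supp(p)$.

Let $R=\{\pi\re e\mid\pi\in\Gamma\}$. For $\rho\in R$ and distinct $j_1,\dots,j_d\in I_\alpha$, write
$$
x[\rho;j_1,\dots,j_d]=\pi x,
$$
where $\pi\in\Gamma$ is any permutation with $\pi\re e=\rho$ and $\pi i_a=j_a$ for all $a$. This does not depend on the choice of $\pi$.

A \emph{grid} is a tuple $\bS=(S_1,\dots,S_d)$ of nonempty finite subsets of $Q_\alpha$. It \emph{extends} $\vec s=(s_1,\dots,s_d)$ if, for each $a$, every member of $S_a$ contains $s_a$. The grid $\pi\bS$ is obtained by replacing each $s$ by $\pi\circ s$. Let $Y$ be the set of triples $(\rho,\bS,\delta)$, where $\rho\in R$, $\bS$ is a grid, and $\delta<2$, with the action
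$$
\pi(\rho,\bS,\delta)=(\pi\circ\rho,\pi\bS,\delta).
$$
The members of a grid take their values among the bits and the indices of level below $\alpha$. Hence every element of $Y$ has a support contained in $I_{<\alpha}$, and the induction hypothesis applies to colorings of $Y$.

\begin{definition}\label{defn.psi}
Let $\psi(\rho,\bS,\delta)=1$ if there are pairwise disjoint sets $J_1,\dots,J_d\sse I_\alpha$ such that:
\begin{enumerate}
\item for each $a$ and each $s\in S_a$, there is a $j\in J_a$ with $c_j\contains s$;
\item $\chi(x[\rho;j_1,\dots,j_d])=\delta$ for all $(j_1,\dots,j_d)\in\prod_aJ_a$.
\end{enumerate}
Otherwise, let $\psi(\rho,\bS,\delta)=0$.
\end{definition}

Let $\cD$ be the configuration which Lemma \ref{lem.complete} provides for $(c,\psi)$. Write $\iota$ for the identity map on $e$. The next lemma transfers the Halpern--\Lauchli\ Theorem to $\cD$.

\begin{lemma}\label{lem.transfer}
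There are $r\le p\re\alpha$ in $P_\alpha$, a tuple $\vec s\in Q_\alpha^d$ with $s_a\contains p(i_a)$ for all $a$, and a $\delta<2$, such that
$$
\bigl(r',(\iota,\bS,\delta),0\bigr)\notin\cD
$$
for every $r'\le r$ in $P_\alpha$ and every grid $\bS$ extending $\vec s$.
\end{lemma}

\begin{proof}
Suppose not. We build finitely branching trees $T_1,\dots,T_d$ and a descending sequence $(r_n)_{n<\om}$ in $P_\alpha$. Each node $u$ will carry a label $\ell(u)\in Q_\alpha$, and labels will increase along branches. Let $r_0=p\re\alpha$, and label the root of $T_a$ by $p(i_a)$.

Given $r_n$ and the levels $T_a(n)$, treat the finitely many pairs $(\vec u,\delta)\in\prod_aT_a(n)\times2$ one after another, starting from the condition $r_n$. For each pair, apply the failure of the lemma to the current condition, the tuple of labels of $\vec u$, and $\delta$. This gives a grid $\bS(\vec u,\delta)$ extending that tuple of labels, and a stronger condition $r(\vec u,\delta)\in P_\alpha$, such that
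\begin{equation}\label{eq.bad}
\bigl(r(\vec u,\delta),\,(\iota,\bS(\vec u,\delta),\delta),\,0\bigr)\in\cD .
\end{equation}
Let $r_{n+1}$ be the last condition obtained. Give each $u\in T_a(n)$ one immediate successor labeled $s$ for every $s$ which belongs to $S_a(\vec u,\delta)$ for some pair $(\vec u,\delta)$ with $u_a=u$. Each node thus receives a finite, nonempty set of successors.

Take $m$ from Lemma \ref{lem.finiteHL} for these trees. The condition $r_m$, with the promises (\ref{eq.bad}) obtained at the levels $n<m$, is an instantiation of $\cD$. Let $\pi$ realize it. Then
\begin{equation}\label{eq.zero}
\psi\bigl(\pi\re e,\ \pi\bS(\vec u,\delta),\ \delta\bigr)=0
\end{equation}
for all $n<m$, $\vec u\in\prod_aT_a(n)$, and $\delta<2$.

By richness, choose distinct indices $j(a,v)\in I_\alpha$, for $1\le a\le d$ and $v\in T_a(m)$, such that $c_{j(a,v)}\contains\pi\circ\ell(v)$. Color each $\vec v\in\prod_aT_a(m)$ by
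$$
\chi\bigl(x[\pi\re e;\,j(1,v_1),\dots,j(d,v_d)]\bigr).
$$
Let $\vec u$ and $L_1,\dots,L_d$ be as in Lemma \ref{lem.finiteHL}, and let $\delta$ be the color of $\prod_aL_a$. Every member of $S_a(\vec u,\delta)$ labels an immediate successor of $u_a$, and so is contained in the label of a member of $L_a$. The sets $J_a=\{j(a,v)\mid v\in L_a\}$ therefore witness that $\psi(\pi\re e,\pi\bS(\vec u,\delta),\delta)=1$. This contradicts (\ref{eq.zero}).
\end{proof}

Fix $r$, $\vec s$, and $\delta$ as in Lemma \ref{lem.transfer}. Let $E\sse I_{<\alpha}$ be a finite set containing $e$ and all indices which are values of some $s_a$. Consider the condition which agrees with $r$ on $I_{<\alpha}$, equals $s_a$ at each $i_a$, and is empty elsewhere. It extends $p$. By Lemma \ref{lem.link}, it has an extension $p'\in P_{\alpha+1}$ which links each $i_a$ to each member of $E$, and separates $i_a$ and $i_b$ whenever $a\ne b$.

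\begin{lemma}\label{lem.consistent}
The promise $(p',x,\delta)$ is consistent for $(c,\chi)$.
\end{lemma}

\begin{proof}
Let $q\in P$ and $\pi_1,\dots,\pi_t\in\Gamma$ satisfy $q\le\pi_kp'$ for all $k$. We must find a $\sigma\in\Gamma$ such that $c\models\sigma q$ and $\chi(\sigma\pi_kx)=\delta$ for all $k$.

Let $J\sse I_\alpha$ be the finite set consisting of the indices $\pi_ki_a$ and the indices $j\in I_\alpha$ with $q(j)\ne\emptyset$. By strengthening $q$ on $J$, we may assume that for distinct $j,j'\in J$, the functions $q(j)$ and $q(j')$ disagree at some position.

Call $k$ and $l$ equivalent if $\pi_k\re E=\pi_l\re E$. For each equivalence class $K$, let $\pi_K$ be one of the $\pi_k$ with $k\in K$, and put
$$
J^K_a=\{\pi_ki_a\mid k\in K\}.
$$
These sets are pairwise disjoint as $K$ and $a$ vary. To see this, suppose that $\pi_ki_a=\pi_li_b$. The conditions $\pi_kp'$ and $\pi_lp'$ are compatible, so separation gives $a=b$. Lemma \ref{lem.link}(3) then gives $\pi_k\re E=\pi_l\re E$.

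For each class $K$, define a grid $\bS^K$ and an element $y_K\in Y$ by
$$
S^K_a=\{q(j)\mid j\in J^K_a\},\qquad y_K=(\pi_K\re e,\ \bS^K,\ \delta).
$$
If $k\in K$, then $q(\pi_ki_a)\contains\pi_k\circ s_a=\pi_K\circ s_a$. Thus
$$
\pi_K^{-1}y_K=(\iota,\ \pi_K^{-1}\bS^K,\ \delta),
$$
and the grid $\pi_K^{-1}\bS^K$ extends $\vec s$.

Starting from $q\re\alpha$, apply Lemma \ref{lem.complete}(2) to each $y_K$ in turn. This gives promises $(r_K,y_K,\eta_K)\in\cD$ and a condition $r^*\in P_\alpha$ such that $r^*\le r_K\le q\re\alpha$ for all $K$, and $r^*\le q\re\alpha$. Since $q\re\alpha\le\pi_Kr$, we have $\pi_K^{-1}r_K\le r$. Since $\cD$ is closed under translation, it contains $(\pi_K^{-1}r_K,\pi_K^{-1}y_K,\eta_K)$. Lemma \ref{lem.transfer} now shows that $\eta_K=1$.

By the consistency of $\cD$, there is a $\pi\in\Gamma$ such that $c\models\pi r^*$ and $\psi(\pi y_K)=1$ for all $K$. For each $K$, choose sets $\tilde J^K_1,\dots,\tilde J^K_d$ which witness $\psi(\pi y_K)=1$ as in Definition \ref{defn.psi}. We define a map $f:J\ra I_\alpha$ with
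$$
c_{f(j)}\contains\pi\circ q(j)\qquad\text{for all } j\in J.
$$
If $j\in J^K_a$, choose such an $f(j)$ in $\tilde J^K_a$. There is no conflict among these requirements, because $j$ belongs to only one of the sets $J^K_a$. For the remaining $j\in J$, use richness. The map $f$ is injective, since the functions $\pi\circ q(j)$ disagree pairwise.

Let $\pi'\in\Gamma$ agree with $\pi$ on $I_{<\alpha}$ and with $f$ on $J$. Then $c\models\pi'(q\re(\alpha+1))$. By Lemma \ref{lem.realize}, there is a $\sigma\in\Gamma$ which agrees with $\pi'$ on $I_{<\alpha+1}$ and satisfies $c\models\sigma q$. Finally, if $k\in K$, then
$$
\sigma\pi_kx=x\bigl[(\pi\pi_K)\re e;\ f(\pi_ki_1),\dots,f(\pi_ki_d)\bigr],
$$
and $f(\pi_ki_a)\in\tilde J^K_a$ for each $a$. By clause (2) of Definition \ref{defn.psi}, this element has color $\delta$.
\end{proof}

Lemma \ref{lem.consistent} establishes $\HL(\alpha+1)$. Together with Lemma \ref{lem.easy}, this proves Theorem \ref{thm.general}. \hfill$\square$

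\subsection{From configurations to ultrafilters}

We now return to the generic filter $G$, and let $c$ be its rich system. The method of taking a maximal symmetric filter is due to Halpern \cite{Halpern}. The idea of extending it under the guidance of an arbitrary ultrafilter in $V[G]$ is from Ransom \cite{Ransom}.

\begin{lemma}\label{lem.ultrafilter}
Let $\dot W$ and $\dot F$ be invariant, hereditarily symmetric names. Suppose it is forced that $\dot F$ is a nonempty family of nonempty subsets of $\dot W$, closed under finite intersections. Then in $N_\theta$ there is an ultrafilter on $W=\dot W^G$ which contains $F=\dot F^G$ and has an invariant name.
\end{lemma}

\begin{proof}
Let $X\in V$ be a set of hereditarily symmetric names, closed under $\Gamma$, which contains a name for each subset of $W$ in $N_\theta$. For any set $z$, write $z^{(1)}=W\cap z$ and $z^{(0)}=W\setminus z$. We use the same notation in the forcing language.

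Work in $V$. Call an instantiation $(q,\Phi)$ \emph{refuted} if $q$ forces that
$$
\dot W\cap\bigcap_{(p,\dot x,\epsilon)\in\Phi}\dot x^{(\epsilon)}
$$
is disjoint from some member of $\dot F$. Call a configuration \emph{admissible} if none of its instantiations is refuted. The empty configuration is admissible, so Zorn's Lemma gives a maximal admissible configuration $\cC\sse P\times X\times2$. By maximality, $\cC$ is closed under translation. By admissibility, the family
$$
F^*=F\cup\{(\dot x^G)^{(\epsilon)}\mid(p,\dot x,\epsilon)\in\cC\text{ for some }p\in G\}
$$
has the finite intersection property.

We claim that for each $\dot x\in X$, the set of $p'$ such that $(p',\dot x,\epsilon)\in\cC$ for some $\epsilon$ is dense. Let $p\in P$. In $V[G]$, which satisfies $\ZFC$, extend $F^*$ to an ultrafilter $U^*$ on $W$. Define $\chi:X\ra2$ by the requirement that $(\dot y^G)^{(\chi(\dot y))}\in U^*$. Theorem \ref{thm.general}, applied in $V[G]$, gives $p'\le p$ and $\epsilon$ such that $(p',\dot x,\epsilon)$ is consistent for $(c,\chi)$. This single promise belongs to $V$.

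Let $(q,\Phi)$ be an instantiation of $\cC\cup\{(p',\dot x,\epsilon)\}$. By consistency, there is a $\pi\in\Gamma$ such that $\pi q\in G$ and
\begin{equation}\label{eq.inU}
\bigl((\pi\dot y)^G\bigr)^{(\eta)}\in U^*
\end{equation}
for each $(r,\dot y,\eta)\in\Phi$ which is a translate of the new promise. For the other members of $\Phi$, we have $(\pi r,\pi\dot y,\eta)\in\cC$ and $\pi r\in G$, so (\ref{eq.inU}) holds for them too. The intersection of all the sets in (\ref{eq.inU}) therefore meets every member of $F$. If $(q,\Phi)$ were refuted, then $\pi q$ would force the opposite, by the symmetry lemma and the invariance of $\dot W$ and $\dot F$. Hence the enlarged configuration is admissible in $V$. By maximality $(p',\dot x,\epsilon)\in\cC$, which proves the claim.

The name $\{(p,\dot x)\mid(p,\dot x,1)\in\cC\}$ is invariant and hereditarily symmetric. Let $Z$ be its interpretation, and let $U=\{W\cap z\mid z\in Z\}$. Then $U\in N_\theta$ has an invariant name, and $U\sse U^*$. Conversely, suppose that $z\in U^*\cap N_\theta$, and let $\dot x\in X$ name $z$. By the claim and genericity, $(p,\dot x,\epsilon)\in\cC$ for some $p\in G$ and some $\epsilon$. As $z^{(\epsilon)}\in U^*$, we must have $\epsilon=1$, and so $z\in U$. Thus $U=U^*\cap N_\theta$, which in $N_\theta$ is an ultrafilter containing $F$.
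\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $B\in N_\theta$ be a nontrivial Boolean algebra. Choose in $V$ a set of hereditarily symmetric names, closed under $\Gamma$, which contains a name for each element of $B$. The set $S$ of their interpretations has an invariant name. So do $W=S^{<\om}$ and the family $F$ of the sets
$$
\{w\in W\mid\text{every member of }z\text{ occurs in }w\},\qquad z\sse S\text{ finite}.
$$
The canonical names for $W$ and $F$ satisfy the hypothesis of Lemma \ref{lem.ultrafilter}. Let $U\contains F$ be the resulting ultrafilter.

Work in $N_\theta$. For $w\in W$, let $b_1,\dots,b_m$ list, in order, the entries of $w$ which lie in $B$. Let $a(w)$ be the lexicographically first nonzero meet of the form $\pm b_1\wedge\dots\wedge\pm b_m$, where the empty meet is $1$. This is an atom of the finite subalgebra generated by $b_1,\dots,b_m$. Put
$$
U_B=\bigl\{b\in B\bigm|\{w\in W\mid a(w)\le b\}\in U\bigr\}.
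$$
Given $b,b'\in B$, both occur in $w$ for $U$-almost all $w$. For such $w$, exactly one of $b$ and $\neg b$ lies above $a(w)$, and $b\wedge b'$ lies above $a(w)$ iff both $b$ and $b'$ do. Hence $U_B$ is an ultrafilter on $B$. It is definable from $B$ and $U$, and $U$ has an invariant name. So any support of a name for $B$ is a support of a name for $U_B$.
\end{proof}

The assertions about $\DC$ and $\AC$ in the following corollary are due to Pincus \cite{PincusDC}. We include short proofs in our notation.

\begin{corollary}\label{cor.pincus}
In the standard case, $N_{\om_1}$ satisfies $\ZF+\DC+\BPI+\neg\AC$.
\end{corollary}

\begin{proof}
Theorem \ref{thm.main} gives $\BPI$. Each $Q_\alpha$ is countable, so $P$ is ccc by the $\Delta$-system lemma, and $\om_1$ is preserved.

Let $\prec$ be a relation in $N_{\om_1}$ on a nonempty set in which every element has a $\prec$-successor. In $V[G]$, choose an infinite $\prec$-chain and hereditarily symmetric names for its terms. These names lie in some set of names from $V$ as in the proof of Lemma \ref{lem.least}, and their chosen supports are all contained in $I_{<\alpha}$ for some $\alpha<\om_1$. Let $Z\in N_{\om_1}$ be the set of all $\val(\dot y,\sigma)$, where $\dot y$ is in that set of names and $e(\dot y)\sse I_{<\alpha}$. Any member of $A_\alpha$ enumerates $\bigcup_{\beta<\alpha}A_\beta$, so $Z$ is well-orderable in $N_{\om_1}$. The tree of finite $\prec$-chains in $Z$ has a branch in $V[G]$, so it has no rank function in $N_{\om_1}$. Being well-orderable, it has a branch there. This proves $\DC$.

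Suppose that some condition forces a hereditarily symmetric name $\dot f$ to be an injection of $\bigcup_\beta\dot A_\beta$ into the ordinals. Choose $\alpha$ so that $\dot f$ has a support in $I_{<\alpha}$, take $i\in I_\alpha$, and let $p$ be a stronger condition which decides $\dot f(\dot g_i)$. Let $\pi$ fix $I_{<\alpha}$ pointwise and move all the other members of $\supp(p)\cup\{i\}$ outside that set. Then $p$ and $\pi p$ are compatible, and together they force $\dot f(\dot g_i)=\dot f(\dot g_{\pi i})$. This is a contradiction, so $\AC$ fails.
\end{proof}

\section{Remarks and future directions}

Harrington's argument homogenizes a coloring with infinitely many colors, since it colors each tuple by the condition which decides it. Theorem \ref{thm.general} fails for infinitely many colors at the second level, and enlarging the index sets does not help. To see this, take the standard case with $\theta=2$. Let $h:I_0\ra I_0$ have no fixed point, and let $c$ be a rich system in which each $c_j$, $j\in I_1$, takes the value $h(c_j(0))$. Color $j\in I_1$ by the least $n$ with $c_j(n)=h(c_j(0))$.

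Suppose that $(p,j,n)$ were consistent. Strengthening $p$ preserves consistency, so we may assume that $p(j)$ is defined at $0$ and at $n$. Then $u=p(j)(n)$ differs from $p(j)(0)$. Let $\pi$ move $u$ and the level $1$ members of $\supp(p)$ to fresh indices, while fixing the rest of $\supp(p)$. The conditions $p$ and $\pi p$ are compatible. In any copy of their union, the images of $j$ and $\pi j$ have the same value at $0$ and different values at $n$. They cannot both have color $n$. This example is the reason that our proof homogenizes only the two-valued statements of Definition \ref{defn.psi}.

Theorem \ref{thm.main} gives a positive answer to the preservation question of \cite{Karagila} for the iterations of Definition \ref{defn.stages}. Some restriction on the stages is needed. Suppose that the second stage adds a set $A_1$ of generic subsets of $A_0$, rather than enumerations. Given a support $e$ for a linear order of $A_1$, take two members of $A_1$ outside $e$ which agree on the Cohen reals in $e$, and a condition which forces this agreement and decides their order. Swap their two indices, and move the condition's other indices outside $e$ to fresh ones. The result is a compatible condition which forces the opposite order. So $A_1$ cannot be linearly ordered, and $\BPI$ fails. What is lost here is Lemma \ref{lem.link}: a generic subset has no positions from which earlier objects can be read off. It would be interesting to characterize the iterations of this kind which preserve $\BPI$.

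According to \cite{Ransom}, Pincus also conjectured a variant of the Halpern--\Lauchli\ Theorem in connection with his model. Theorem \ref{thm.general} is the variant that our proof requires. We have not compared it with his formulation, and we make no claim about the latter.

Finally, our argument uses the finiteness of conditions, both at limit stages and in Lemma \ref{lem.finiteHL}. It therefore does not cover the analogous iterations with infinite conditions, which are used to obtain higher forms of dependent choice \cite{HS2}. We leave open whether $\BPI$ holds in those models.

\end{document}
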